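# Triangles along flip geodesics: a pigeonhole proof of the Pournin–Wang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pournin and Wang proved that if the three sides of a triangle each occur along a shortest flip sequence between two triangulations of a convex polygon, then so does the triangle. They also proved that the three-dimensional complex swept out by the sequence is flag. We give a short combinatorial proof of both statements from the definitions. It uses one operation, identifying the vertices of a boundary interval, and one count, the pigeonhole principle applied to three vertices of a quadrilateral.

## 1. Introduction

Let $X$ be the vertex set of a convex polygon. We regard a triangulation as its set of triangles, and a triangle or quadrilateral as its set of vertices. The *edges* of a triangulation are the sides of its triangles, including the sides of the polygon. A *flip* replaces two adjacent triangles by the other triangulation of the quadrilateral they form. A *geodesic* $T_0,\dots,T_k$ is a shortest sequence from $T_0$ to $T_k$ in which consecutive triangulations differ by a flip. An edge or triangle *occurs* along it if it belongs to some $T_i$.

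**Theorem 1** ([PW21, Theorem 1.1]). *If the three sides of a triangle occur along a geodesic, possibly at different times, then the triangle occurs along that geodesic.*

The *blow-up triangulation* of a flip sequence is built from $T_0$ by attaching one tetrahedron for each flip, in order. The tetrahedron is glued along the two triangles that the flip removes. The inserted diagonal and the two inserted triangles become new cells. A simplicial complex is *flag* if every clique of its $1$-skeleton spans a face.

**Theorem 2** ([PW21, Theorem 1.2]). *The blow-up triangulation of a geodesic is a flag simplicial complex.*

### Previous work

Sleator, Tarjan and Thurston [STT, Lemma 3] proved that an edge common to both ends of a geodesic is never flipped. Theorems 1 and 2 are due to Pournin and Wang.

Their proof embeds the blow-up triangulation in $\mathbb R^3$ and compares its faces by height. It finds an arc that "penetrates" an empty triangle by analysing the link of an edge. It then defines lower and upper tetrahedra, proves that these classes are disjoint, and pulls tetrahedra to vertices to build a smaller complex. Theorem 1 is deduced from Theorem 2.

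Their 2026 sequel [PW26] uses the same proof and extends it to simple polygons under additional hypotheses. I know of no other proof. Doyle, Ellison and Wang [DEW] proved that minimum fillings of a triangulated $2$-sphere are flag. This does not give Theorem 2, because a geodesic need not yield a minimum filling [W].

### What is new

The contribution is a simpler proof of both theorems in full. No earlier result is assumed. Theorem 1 is proved directly in the polygon, with no three-dimensional object and without the Sleator–Tarjan–Thurston lemma.

- We apply two vertex identifications to each flip. The two intervals being identified partition all vertices but one, so by pigeonhole the flip survives at most once. This replaces the theory of lower and upper tetrahedra [PW21, Definition 5.3 to Theorem 5.8].
- We find a flip that survives neither identification by inspecting a single step of the sequence. This replaces penetrating arcs and the link argument [PW21, Lemmas 3.2 and 5.10].
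- We deduce Theorem 2 from Theorem 1 by comparing the times at which edges are present.

Three ideas are borrowed. Identifying boundary vertices is the edge contraction of [P], a relative of the normalization in [STT]. Counting simplices that degenerate under one of two vertex maps is the method of [DEW, Theorem 1]. The shorter path in Section 3 is, after translation, the one underlying [PW21, Theorem 5.8]. What is new is its description by two pairs of complementary intervals and the resulting proof that it is shorter.

Section 5 adds the variant with flat vertices. The two applications in [PW21, Theorems 1.3 and 1.4] are not revisited.

## 2. Collapsing an interval

Orient the boundary of the polygon. For distinct $x,y\in X$, let $[x,y]$ be the set of vertices met in going from $x$ to $y$, ends included. Define $(x,y]$, $[x,y)$ and $(x,y)$ accordingly. A triangulation of $Y\subseteq X$ means a triangulation of the convex polygon with vertex set $Y$. It is empty when $|Y|=2$.

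Write $T[x,y]$ for the set of triangles of $T$ contained in $[x,y]$. If $xy$ is an edge of $T$, then $T[x,y]$ triangulates $[x,y]$ and $T=T[x,y]\cup T[y,x]$.

Let $I\subsetneq X$ be an interval and let $p\in I$. The *collapse* $I\to p$ is the map $f\colon X\to X$ that sends $I$ to $p$ and fixes every other vertex. For a set $S$ of triangles, put
$$f(S)=\{f(t): t\in S,\ |f(t)|=3\}.$$

**Lemma 3.** *If $T$ triangulates $X$, then $f(T)$ triangulates $f(X)$. Suppose $T$ and $T'$ differ by a flip with quadrilateral $Q$. Then $f(T)$ and $f(T')$ differ by a flip if $|Q\cap I|\le1$, and they are equal if $|Q\cap I|\ge2$.*

In the second case we say that $f$ *kills* the flip.

*Proof.* We can merge the vertices of $I$ into $p$ one neighbour at a time. So for the first claim, assume $I=\{p,r\}$, where $r$ follows $p$, say. Let $prs$ be the triangle of $T$ on the side $pr$, so that $T=\{prs\}\cup T[r,s]\cup T[s,p]$. The collapse deletes $prs$ and renames $r$ as $p$ in $T[r,s]$. The two remaining pieces then meet along $ps$ and triangulate $X\setminus\{r\}$.

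For the second claim, only the two triangulations of $Q$ matter. If $|Q\cap I|\le 1$, they map to the two triangulations of the quadrilateral $f(Q)$. If $|Q\cap I|=2$, the two vertices in $I$ are adjacent in $Q$, and both triangulations map to the single triangle $f(Q)$. If $|Q\cap I|\ge3$, both map to the empty set. ∎

When $xy$ is an edge of $T$, we have
$$
f(T)=\begin{cases}
T[y,x] & \text{if $f$ is } (x,y]\to y \text{ or } [x,y)\to x,\\
T[y,x]\cup\{xpy\} & \text{if $f$ is } (x,y)\to p.
\end{cases}\tag{1}
$$
Indeed, $f$ fixes $[y,x]$ pointwise. In the first case no triangle of $T[x,y]$ survives. In the second, only the one with side $xy$ survives.

A *walk* is a sequence of triangulations in which consecutive terms are equal or differ by a flip. Its *length* is its number of flips.

## 3. Proof of Theorem 1

Choose a time at which each side occurs, and keep only the part of the geodesic between the earliest and the latest of these times. Name the vertices of the triangle so that
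$$bc \text{ is an edge of } T_0,\qquad ac \text{ is an edge of } T_q,\qquad ab\text{ is an edge of } T_k,$$
where $0\le q\le k$. Orient the boundary so that $a,b,c$ come in this order. Let $Q_i$ be the quadrilateral of the flip from $T_{i-1}$ to $T_i$.

Suppose that $abc$ never occurs. We will construct a walk from $T_0$ to $T_k$ of length less than $k$.

**Step 1: some $Q_j$ with $j\le q$ has two vertices in $(b,c]$ and two in $(c,b)$.**

The triangle of $T_q[a,c]$ with side $ac$ has its third vertex in $(a,b)$ or in $(b,c)$. We may assume the latter. Otherwise, reverse the geodesic, reverse the orientation, and exchange the names $a$ and $c$.

So $T_q$ contains a triangle of the form $auc$ with $u\in(b,c)$. There is no such triangle in $T_0$, because $au$ would cross $bc$. Going backwards from $T_q$, let $T_{j-1}$ be the first triangulation with no triangle of this form.

Flip $j$ creates such a triangle $auc$, so $Q_j=\{a,u,c,w\}$ for some vertex $w$. If $w\in[b,c)$, then $ac$ is a side of $Q_j$, and so $T_{j-1}$ contains $awc$. For $w=b$ this contradicts our supposition, and for $w\in(b,c)$ it contradicts the choice of $j$. Therefore
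$$u,c\in(b,c]\qquad\text{and}\qquad a,w\in(c,b).$$

**Step 2: a new walk from $T_0$ to $T_k$.**

The three regions outside the triangle $abc$ are triangulated by
$$A=T_0[b,c],\qquad B=T_q[c,a],\qquad C=T_k[a,b].$$
Consider the following four sequences.

| | Collapse | Image of $X$ | Sequence | Range |
|---|---|---|---|---|
| $W_1$ | $f_1\colon (b,c]\to c$ | $[c,b]$ | $A\cup f_1(T_i)$ | $0\le i\le q$ |
| $W_2$ | $f_2\colon (b,a)\to c$ | $[a,b]\cup\{c\}$ | $A\cup B\cup f_2(T_i)$ | $q\le i\le k$ |
| $W_3$ | $f_3\colon (c,b)\to a$ | $[b,c]\cup\{a\}$ | $B\cup C\cup f_3(T_i)$ | $0\le i\le q$ |
| $W_4$ | $f_4\colon [a,b)\to a$ | $[b,a]$ | $C\cup f_4(T_i)$ | $q\le i\le k$ |

In each row, the fixed pieces triangulate the part of the polygon outside the image polygon. By Lemma 3, each row is therefore a walk of triangulations of $X$. The four walks join up:

- By (1), $W_1$ starts at $T_0$ and $W_4$ ends at $T_k$.
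- By (1), $W_2$ ends and $W_3$ starts at $A\cup B\cup C\cup\{abc\}$.
- We have $T_q=B\cup T_q[a,c]$. The maps $f_1$ and $f_2$ agree on $[a,c]$, while $f_1(B)=B$ and $f_2(B)=\varnothing$. Hence $f_1(T_q)=B\cup f_2(T_q)$, so $W_1$ ends where $W_2$ starts. In the same way $f_4(T_q)=B\cup f_3(T_q)$, so $W_3$ ends where $W_4$ starts.

Thus $W_1W_2W_3W_4$ is a walk from $T_0$ to $T_k$.

**Step 3: the new walk is shorter.**

Each flip of the geodesic is used twice: under $f_1$ and $f_3$ if its index is at most $q$, and under $f_2$ and $f_4$ otherwise. In both cases the two collapsed intervals partition the vertices other than $b$:
$$X\setminus\{b\}=(b,c]\sqcup(c,b)=(b,a)\sqcup[a,b).$$
A quadrilateral has at least three vertices other than $b$, so two of them lie in the same interval. By Lemma 3, each flip is killed at least once, and so contributes at most $1$ to the length of the new walk.

By Step 1, flip $j$ is killed both times. The new walk therefore has length at most $k-1$, a contradiction. ∎

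**Example.** In the pentagon $a,v,b,u,c$, take the sequence with diagonals
$$\{bc,cv\},\quad\{uv,cv\},\quad\{uv,au\},\quad\{ab,au\}.$$
The sides of $abc$ occur, but $abc$ does not. The construction discards the middle flip and performs the images of the other two in the opposite order. This gives $\{bc,cv\},\{bc,ab\},\{ab,au\}$.

## 4. Proof of Theorem 2

We first reprove the Sleator–Tarjan–Thurston lemma. The argument is the degenerate case $a=c$ of Steps 2 and 3.

**Lemma 4** ([STT]). *Along a geodesic, the times at which a given edge is present form an interval.*

*Proof.* Otherwise, after passing to a subpath, some edge $bc$ belongs to $T_0$ and $T_k$ but is removed by a flip. Let $f$ be the collapse $(b,c]\to c$, and let $g$ be the collapse $[c,b)\to c$. By Lemma 3 and (1), the sequence $T_0[b,c]\cup f(T_i)$, for $0\le i\le k$, followed by the sequence $T_k[c,b]\cup g(T_i)$, for $0\le i\le k$, is a walk from $T_0$ to $T_k$.

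The two intervals cover $X\setminus\{b\}$, so each flip is killed at least once. The flip that removes $bc$ is killed both times. The walk has length less than $k$, a contradiction. ∎

Each diagonal of a flip is present just before or just after that flip. So Lemma 4 has the following consequence.

$(\ast)$ *Once a flip of a geodesic removes an edge, that edge is not a diagonal of the quadrilateral of any later flip.*

Let $K$ be the blow-up triangulation of a geodesic $T_0,\dots,T_k$.

**$K$ is a simplicial complex.** Each cell of $K$ is a simplex with distinct vertices, and its faces are cells of $K$. So it suffices to show that no two cells have the same vertex set. For edges this is Lemma 4. A triangle belongs to $T_i$ exactly when its three sides do, so triangles also never return after being removed. By $(\ast)$, no two flips have the same quadrilateral.

It remains to consider cliques with at least three vertices.

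**Three vertices.** Such a clique spans a triangle of $K$, by Theorem 1.

**Four vertices.** Let $w,x,y,z$ be a clique, in cyclic order. The edges $wy$ and $xz$ cross, so they are present during disjoint intervals of time. Say $wy$ comes first, and let $t$ be the last time at which it is present.

By Theorem 1, all four triangles on $w,x,y,z$ occur. Hence each side of the quadrilateral is present together with $wy$ at some time at most $t$, and together with $xz$ at some time after $t$. By Lemma 4, all four sides are present at time $t$. So $T_t$ contains $wxy$ and $wyz$. The next flip removes $wy$, and its tetrahedron is therefore $wxyz$.

**Five or more vertices.** Suppose five vertices form a clique. By the previous case, each of their five quadrilaterals is flipped. The earliest of these flips removes a diagonal of the pentagon. But every diagonal of a pentagon is a diagonal of two of its quadrilaterals, which contradicts $(\ast)$. So there is no such clique, and $K$ is flag. ∎

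## 5. Flat vertices

This section is not needed for Theorems 1 and 2. It shows that the same proof gives [PW21, Lemma 5.12], in the form in which that lemma is applied there.

Let $X$ now consist of the corners of a convex polygon together with finitely many *flat* vertices in the interiors of its sides. Call a pair $xy$ *forbidden* if one of $(x,y)$ and $(y,x)$ is nonempty and consists of flat vertices. The triangulations with vertex set $X$ correspond to the triangulations of a strictly convex polygon, with the same cyclic order, that have no forbidden edge. Geodesics are now taken among these triangulations.

**Proposition 5.** *Let $a,b,c\in X$ be in cyclic order. Let $T_0,\dots,T_k$ be a geodesic such that $bc$, $ac$ and $ab$ are edges of $T_0$, $T_q$ and $T_k$, respectively. Assume that*

1. *if $ab$ or $bc$ lies in the boundary of the polygon, then $b$ is not flat;*
2. *no flat vertex in $[c,a]$ is consecutive to $a$ or to $c$.*

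*Then some $T_i$ contains $abc$, and $ac$ is present at all times between $i$ and $q$.*

*Proof.* The hypotheses are invariant under the reversal in Step 1. That step uses the absence of $abc$ only from $T_q$ and $T_{j-1}$, and $ac$ is an edge of each of $T_j,\dots,T_q$. So if the conclusion fails, Section 3 produces a shorter walk. It remains to check that this walk has no forbidden edge.

An edge of the walk that does not occur along the geodesic has the form $cx$ with $x\in(c,b)$, or $ax$ with $x\in(b,a)$. By symmetry, consider $cx$.

If $(c,x)$ is nonempty, it contains the successor of $c$, which is not flat by assumption 2. The interval $(x,c)$ contains $[b,c)$. If all the vertices of $[b,c)$ were flat, then $b$ would be flat and $bc$ would lie in the boundary, contrary to assumption 1. Hence $cx$ is not forbidden. ∎
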